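# Density Profile and Thickness of a Wetting Film on a Curved Solid Substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Lennard-Jones vapor in contact with a large, completely wet solid. The fluid is described by classical density functional theory (DFT) with a local hard-sphere term and long-range attraction. For a sphere of radius $R$, trial profiles predict a film thickness of order $R^{1/3}$ at saturation. Here we analyze the true minimizers, with no assumption on their form or symmetry, for every smooth, strictly star-shaped substrate of positive mean curvature. We prove the local $R^{1/3}$ law with a bounded error. For almost every wall strength in the wetting regime, we obtain the film thickness and the whole density profile with an error $O(R^{-2/3})$. As a consequence, the numerically observed equivalence of planar and spherical profiles holds, and its error is exactly of order $R^{-1/3}$.

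## 1 Nomenclature

| Symbol | Meaning |
|---|---|
| $W$, $R$ | substrate and its linear size |
| $d(x)$, $s(x)$ | signed distance to $\partial W$ (positive in the fluid), and a nearest point of $\partial W$ |
| $H=\kappa_1+\kappa_2$, $\Delta_s$ | mean curvature ($2/R$ for a sphere) and Laplace–Beltrami operator of $\partial W$ |
| $n_l$, $n_g$, $\Delta n$ | coexisting densities and their difference |
| $\Delta\mu$ | $\mu-\mu_{sat}$ |
| $\gamma$, $\tilde\gamma$ | planar liquid–gas surface tension, and $\gamma/\Delta n$ |
| $\delta$ | the small parameter $1/R+\lvert\Delta\mu\rvert$ |
| $[z]$ | $1+\lvert z\rvert$ |
| $c$, $C$ | positive constants independent of $R$, $\mu$ and the minimizer |

## 2 Introduction

A liquid film on a flat, completely wet wall grows without bound as the vapor approaches saturation. On a colloidal particle it stays finite, because its outer surface must grow with it. How the thickness depends on the size and shape of the particle is a basic question in the theory of adsorption.

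Nold [1] and Nold, Malijevský and Kalliadasis [2] studied this question for a sphere. By inserting a piecewise trial function into the density functional, they obtained for the film thickness $\ell$
$$\frac{2\tilde\gamma}{R}-\Delta\mu\approx\frac{A}{\ell^3},\qquad A=\frac{2\pi}{3}a,\qquad a=\varepsilon_w\sigma_w^6-n_l, \tag{1}$$
where $\varepsilon_w,\sigma_w$ are the wall parameters. They also found numerically that the whole spherical profile is close to a planar one at a shifted chemical potential. Stewart and Evans [3] had seen the same for drying.

Several refinements of (1) are known at a formal level. Dietrich and Napiórkowski [4] expressed the subleading terms of the planar binding potential through moments of the interfacial profiles. Bieker and Dietrich [5] found the curvature corrections for spheres and cylinders in the sharp-interface approximation. For other shapes one usually postulates Derjaguin's augmented Young–Laplace equation [6]. Curvature expansions for general walls with short-range forces are derived in [7]. Rigorous results on the existence of nonuniform solutions and on phase transitions for such functionals are given in [8]. To our knowledge, even (1) has not been proved for the minimizers.

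In the present work we show that, on a general substrate, the local thickness of every equilibrium film is
$$\ell=L+\ell_0+\frac{\ell_1}{L}+\ell_2\frac{\ln L}{L^2}+\mathcal G \tag{2}$$
up to $O(\delta^{2/3})$, where
$$L=\Big(\frac{A}{\tilde\gamma H-\Delta\mu}\Big)^{1/3},\qquad \mathcal G=\frac{\tilde\gamma L^4}{3A}\big(\Delta_s+\kappa_1^2+\kappa_2^2\big)L-\frac{HL^2}{4}. \tag{3}$$
The precise statement is Theorem 5.4. The constants $\ell_i$ are explicit planar quantities, of the kind obtained in [4]. For a sphere at saturation $\mathcal G=-L^2/(6R)$, which agrees with the sharp-interface expansion [5, Eq. (3.6)]. What is new is the proof for the actual minimizers, the expansion for general shapes, and the uniform control of the density profile.

The proof traps the minimizer between sub- and supersolutions. Barriers made of a planar front and a corrector come from the theory of nonlocal phase dynamics [9, 10], and we move them by the sliding method [11]. The extremal wall states are modeled on those of the semi-infinite Ising model [12].

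Section 3 sets out the model and the free interface. Section 4 treats the fluid next to the wall. Section 5 contains the barriers, the main theorem and its consequences.

## 3 Density Functional Theory

### 3.1 The Model

We keep the reduced units and the functional of [1]:
$$\Omega[n]=\int\big(f(n)+(V-\mu)n\big)\,dx-\frac12\iint J(x-x')\,n(x)n(x')\,dx\,dx'.$$
Here $f(0)=0$, and $g=f'$ is the Carnahan–Starling chemical potential
$$g(n)=T\Big(\ln y+\frac{y(8-9y+3y^2)}{(1-y)^3}\Big),\qquad y=\frac{\pi n}{6},$$
with $g=+\infty$ for $y\ge1$.

The attraction is $J(x)=4(|x|^{-6}-|x|^{-12})$ for $|x|>1$ and zero otherwise. We write $\hat J=\int J$. The integral of $J$ over a plane at distance $z$ is $j(z)>0$, and $j(z)=2\pi z^{-4}-\frac{4\pi}{5}z^{-10}$ for $|z|>1$.

The wall potential $V$ is infinite in $W$. Outside, it is the integral of $4\varepsilon_w((\sigma_w/r)^{12}-(\sigma_w/r)^6)$ over $W$. Thus $V\ge-C[d]^{-3}$. For a half-space,
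$$V_{\rm Pla}(z)=4\pi\varepsilon_w\sigma_w^3\Big(\tfrac1{45}(\sigma_w/z)^9-\tfrac16(\sigma_w/z)^3\Big).$$

**Substrates.** We take $W=RK$, where $K$ is a fixed smooth, compact, strictly star-shaped body with positive mean curvature. It need not be convex. The half-space is included as $R=\infty$, $H=0$. Throughout, $T<T_c$ and $\Delta\mu\le0$.

**Equilibrium.** A *minimizer* is a density for which no change in a bounded set lowers $\Omega$. *Planar minimizers* are defined in the same way in one dimension, with $j$ in place of $J$. An *equilibrium state* is a minimizer with $\limsup_{d\to\infty}n\le n_g$. This includes all global minimizers of the excess grand potential that tend to the bulk gas density.

Minimizers satisfy the Euler–Lagrange equation
$$n=G(J*n-V+\mu),\qquad G=g^{-1}, \tag{4}$$
where $G'(y)+|G''(y)|\le C\min(1,e^{y/T})$. In particular they are bounded away from $6/\pi$.

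**Lemma 3.1.** *Let $n_1,n_2$ belong to potentials $V_1>V_2$, with $-\mu$ included in $V_i$. Then $n_1\le n_2$ in each of the following cases.*

*(i) They minimize in a bounded set $B$, and $n_1\le n_2$ outside $B$.*

*(ii) They are planar and minimize in all bounded subintervals of $(z_0,\infty)$, $n_1\le n_2$ for $z\le z_0$, and $(n_1-n_2)_+\to0$ at $+\infty$.*

*Proof.* Put $e=(n_1-n_2)_+$ and replace $n_1,n_2$ in $B$ by their minimum and maximum. The sum of the grand potentials changes by
$$-\int_Be\,(V_1-V_2)+\int_Be\;J*(n_1-n_2-e1_B)\ \ge0 .$$
Hence $\int_Be(V_1-V_2)\le\int_Be\,J*(e1_{B^c})$. In case (i) the right side vanishes. In case (ii), with $B=(z_0,Z)$, it tends to zero as $Z\to\infty$, because $\int|z|j<\infty$. ∎

### 3.2 The Uniform Fluid

Let $\omega(n)=f(n)-\hat Jn^2/2-\mu_{sat}n+\text{const}$, normalized to vanish at its minima $n_g,n_l$. The function
$$g'=\tfrac{\pi T}{6}\big(y^{-1}+2(1-y)^{-3}+6(1-y)^{-4}\big)$$
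is strictly convex. So $\omega''=g'-\hat J$ has exactly two zeros, and both lie in $(n_g,n_l)$. We can therefore fix small $\beta,c_*>0$ with
$$g'\ge\hat J+2c_*\quad\text{on } I_g=(0,n_g+\beta]\ \text{ and on } I_l=[n_l-\beta,\infty). \tag{5}$$
The bulk susceptibilities are $\chi_{l,g}=(g'(n_{l,g})-\hat J)^{-1}$.

**Lemma 3.2.** *Let $m\in\{2,3,4\}$ and $\zeta_m(z)=(1+|z|/\Lambda)^{-m}$.*

*(a) For large $\Lambda$, $j*\zeta_m\le(\hat J+c_*)\zeta_m$.*

*(b) If $v$ is bounded and $(\hat J+2c_*)|v|\le j*|v|+C[z]^{-m}$ for large $|z|$, then $v=O([z]^{-m})$.*

*(c) If $v=O([z]^{-3})$ and $g'(n_{l,g})v-j*v=Bz^{-3}+O(z^{-4})$ as $z\to+\infty$, then $v=\chi_{l,g}Bz^{-3}+O(z^{-4})$.*

*Proof.* (a) Split the convolution at $|y|=\theta(\Lambda+|z|)$. The inner part is at most $\hat J(1-\theta)^{-m}\zeta_m(z)$. The outer part is at most $C\theta^{-4}\Lambda^{-3}\zeta_4(z)$. Take $\theta$ small and then $\Lambda$ large.

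(b) For large $N$, a positive value of $M=\sup(|v|-N\zeta_m)$ would satisfy $(\hat J+2c_*)M\le\hat JM$.

(c) Apply (b) with $m=4$ to $(v-\chi_{l,g}Bz^{-3})1_{z>1}$, using $j*(z^{-3}1_{z>1})=\hat Jz^{-3}+O(z^{-4})$. ∎

### 3.3 The Liquid–Gas Interface and its Surface Tension

The surface tension $\gamma$ is the infimum of
$$\int\omega(q)\,dt+\frac14\iint j(t-t')\,(q(t)-q(t'))^2\,dt\,dt'$$
over profiles with $q(-\infty)=n_l$ and $q(+\infty)=n_g$. For a continuous double well and an even, nonnegative, integrable kernel with finite first moment, this infimum is attained by a monotone profile [13]. We fix such a profile $q$.

It solves $g(q)-j*q=\mu_{sat}$, and has bounded derivatives since $j'\in L^1$. The probability density $p=-q'/\Delta n$ satisfies
$$\mathcal Lp=0,\qquad\mathcal L\phi:=g'(q)\phi-j*\phi .$$
Hence $p>0$, and $p\le C[t]^{-4}$ by Lemma 3.2(b).

Write $\langle F\rangle=\int Fp\,dt$. We put the Gibbs dividing surface at the origin, so that $\langle t\rangle=0$. Lemma 3.2(c), applied on both sides to $q$ minus a step function, gives the tails $\frac{2\pi}{3}\chi_{l,g}\Delta n\,|t|^{-3}+O(t^{-4})$. An integration by parts then yields
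$$\int_{-Z}^{Z}t^3p\,dt=2\pi(\chi_g-\chi_l)\ln Z+O(1). \tag{6}$$

Fix $t_0$ such that $q$ is within $\beta/2$ of its limits for $|t|\ge t_0$. Define
$$k(t)=\tfrac12\int_{|t|}^\infty zj(z)\,dz,\qquad\psi=-k*q'/\tilde\gamma ,$$
so that $0\le\psi\le C[t]^{-2}$.

**Lemma 3.3.** *(a) $\langle\psi\rangle=1$.*

*(b) There is a bounded linear operator $S$ on the bounded uniformly continuous functions with $\mathcal LSF=F-\langle F\rangle\psi$.*

*(c) If $F-F(\pm\infty)=O([t]^{-2})$ as $t\to\pm\infty$, then $SF$ tends to $\chi_lF(-\infty)$ and $\chi_gF(+\infty)$ at the same rate.*

*Proof.* (a) This is the Triezenberg–Zwanzig formula [14]. The nonlocal energy equals $\frac12\iint k_0(t-t')q'(t)q'(t')$, where $k_0(t)=\int_{|t|}^\infty(z-|t|)j\,dz$. Stationarity under dilations of $q$ gives $\int\omega(q)=-\frac12\iint(t-t')k_0'\,q'q'$. Since $k_0-tk_0'=2k$, we obtain $\gamma=\iint k\,q'q'$.

(b) Split $1/g'(q)$ into a part of supremum below $1/\hat J$ and a compactly supported part. This shows that $\mathcal L/g'(q)$ is an invertible operator plus a compact one, so it is Fredholm of index zero. A null function $\phi$ is $O([t]^{-4})$ by Lemma 3.2(b), and
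$$0=\int\phi\,\mathcal L\phi=\frac12\iint j(t-t')\,p(t)p(t')\Big(\frac{\phi}{p}(t)-\frac{\phi}{p}(t')\Big)^2 .$$
So the kernel is spanned by $p$. The range has codimension one and lies in $\{\langle F\rangle=0\}$, so it equals this set. It contains $F-\langle F\rangle\psi$ by (a).

(c) Subtract from $SF$ the step function with the stated limits and apply Lemma 3.2(b). ∎

## 4 Density Profiles Close to the Substrate

### 4.1 The Planar Wall

We use the following compactness property. For a sequence of minimizers, the functions $J*n$ are uniformly Lipschitz. If $\mu$ converges and $e^{-V}$ converges locally uniformly, then (4) gives a locally uniformly convergent subsequence. The limit is again a minimizer. Indeed, energy differences converge for changes supported at a positive distance from the wall, and these approximate every change of finite energy by dominated convergence.

**Proposition 4.1.** *Let $W$ be a half-space and $\mu=\mu_{sat}$.*

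*(a) There are planar minimizers $w^-\le w^+$ between which all minimizers lie. Each of $w^\pm$ tends to $n_g$ or to $n_l$.*

*(b) There is a finite threshold $\varepsilon_{w,w}\ge0$ such that $w^-\to n_l$ for $\varepsilon_w>\varepsilon_{w,w}$, and $w^-\to n_g$ for $0<\varepsilon_w<\varepsilon_{w,w}$.*

*Proof.* (a) Let $m_i$ minimize in the ball of radius $i$, at chemical potential $\mu_{sat}-1/i$, with density zero outside. It exists because the local term is convex and the quadratic term is weakly continuous. By Lemma 3.1(i), $m_i$ lies below every minimizer. A limit $w^-$ of the $m_i$ is thus the smallest minimizer, and so it is invariant under translations along the wall. Testing on wide cylinders shows that it is a planar minimizer. For $w^+$, use $\mu_{sat}+1/i$ and the exterior fluid density $6/\pi$.

Replacing $w^\pm$ by $n_l$ on $[1,Z]$ shows that $\int_1^Z\omega(w^\pm)\le C$ for all $Z$. By uniform continuity, $w^\pm$ tends to a zero of $\omega$.

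(b) We first note that
$$V_{\rm Pla}+\tfrac{\sigma_w}{5}V_{\rm Pla}'<0\qquad(z>0). \tag{7}$$
In units of $\sigma_w$ this reads $z/45+z^6/10<1/25+z^7/6$. For $z\ge1$ it is clear. For $z\le1$ it follows from $z^6/10-z^7/6<0.005$.

By (7), the shifted potential $\tilde V(z)=V_{\rm Pla}(z+\frac{\sigma_w}{5}\ln\varepsilon_w)$ decreases strictly with $\varepsilon_w$. Lemma 3.1(i), applied to the $m_i$, shows that the correspondingly shifted profile $\tilde w^-$ is nondecreasing in $\varepsilon_w$. This gives the threshold.

To see that it is finite, replace $w^-$ by $n_l$ on $z\le\sigma_w$. On $z>\sigma_w$ the result is a minimizer for an external potential that is at most $V_{\rm Pla}(z)+n_l\int_{z-\sigma_w}^\infty j$. For large $\varepsilon_w$ this potential is negative throughout. Lemma 3.1(ii) then gives $w^-\ge q(\cdot-\tau)$ on $z>\sigma_w$ for every $\tau$. Hence $w^-\to n_l$. ∎

Above the threshold no finite film is in equilibrium at saturation, which is the usual meaning of complete wetting. The computations in [1] place the wetting transition near $\varepsilon_w=0.71$ for $T=0.7$ and $\sigma_w=1.25$. **From now on we assume $\varepsilon_w>\varepsilon_{w,w}$ and $a>0$.**

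For $w=w^\pm$ put $u=(w-n_l)1_{z>0}$. Equation (4) reads
$$g(n_l+u)-g(n_l)-j*u=-V_{\rm Pla}-n_l\int_z^\infty j=Az^{-3}+O(z^{-9}). \tag{8}$$
Lemma 3.2, applied to (8) and to $g'(w)w'=j*w'-V_{\rm Pla}'$, gives
$$u=\chi_lAz^{-3}+O(z^{-4}),\qquad u'=O(z^{-4}). \tag{9}$$
In particular the moments $\Gamma_0=\int u\,dz$ and $\Gamma_1=\int zu\,dz$ exist.

We call the wall *regular* if $w^+=w^-=w$ and there is a bounded $\Psi\ge0$, vanishing for $z\le0$, with
$$\frac{j*\Psi}{g'(w)}\le\Psi-1\qquad(z>0). \tag{10}$$
This says that the wall–liquid interface is unique and linearly stable.

**Proposition 4.2.** *The wall is regular for almost every $\varepsilon_w$ in the range considered.*

*Proof.* For $\varepsilon<\varepsilon'$, Lemma 3.1(ii) gives $\tilde w^-_\varepsilon\le\tilde w^+_\varepsilon\le\tilde w^-_{\varepsilon'}$. The function $\varepsilon\mapsto\int(\tilde w^-_\varepsilon-n_l1_{z>0})\,dz$ is finite and monotone, hence differentiable almost everywhere.

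Let $\varepsilon$ be a point of differentiability. The quotients $(\tilde w^-_{\varepsilon'}-\tilde w^-_\varepsilon)/(\varepsilon'-\varepsilon)$ are nonnegative and bounded in $L^1$ as $\varepsilon'\downarrow\varepsilon$. Hence $w^+=w^-$.

Let $\Psi_0$ be the pointwise lower limit of the quotients along a sequence, restricted to the fluid and shifted back. By (4) and the $L^1$ bound, $\Psi_0$ is bounded. By (4) and Fatou's lemma,
$$\Psi_0\ge\frac{j*\Psi_0}{g'(w)}+\rho,\qquad\rho=\frac{|V_{\rm Pla}+\sigma_wV_{\rm Pla}'/5|}{\varepsilon\,g'(w)} .$$
By (5) for large $z$, and by (7) for bounded $z$, we have $\hat J/g'(w)\le\theta+C\rho$ with some $\theta<1$. Then $\Psi=(1+C\Psi_0)/(1-\theta)$, restricted to $z>0$, satisfies (10). ∎

### 4.2 The Curved Wall

**Lemma 4.3.** *Let $t$ be the signed distance to a closed surface. Suppose that $t$ is smooth in the ball of radius $c\varrho$ about $x$, with $|D^2t|\le C/\varrho$ and $|D^3t|\le C/\varrho^2$. Then, for every bounded $F$,*
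$$J*F(t)\,(x)=\int j(z)\big(1-\tfrac12z\,\Delta t(x)\big)F(t(x)-z)\,dz+O(\varrho^{-2}\sup|F|).$$
*The same holds for any radial Lipschitz kernel that is $O([r]^{-6})$ with derivative $O([r]^{-7})$.*

*Proof.* Distances larger than a small multiple of $\varrho$ contribute $O(\varrho^{-3}\sup|F|)$ to both sides. In the remaining region we integrate over the level surfaces $\{t=t(x)-z\}$.

Such a surface is a graph $y_3=-\frac12\sum\kappa_iy_i^2+O(|y|^3\varrho^{-2})$, in coordinates where $x=(0,0,z)$. Its curvatures satisfy $\kappa_1+\kappa_2=\Delta t(x)+O(|z|\varrho^{-2})$. Put $\tilde y_i=(1+z\kappa_i)^{1/2}y_i$ and $r^2=z^2+|\tilde y|^2$. Then the squared distance to $x$ is $r^2+O(r^4\varrho^{-2})$, and the area element is
$$\big(1-\tfrac12z\,\Delta t(x)+O(r^2\varrho^{-2})\big)\,d\tilde y .$$
Both errors are bounded by $C\varrho^{-2}[r]^{-4}\sup|F|$, which is integrable over $\mathbb R^3$. ∎

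Since $k'=-zj/2$, the choice $F=q$ gives
$$g(q(t))-J*q(t)-\mu_{sat}=\tilde\gamma\,\Delta t\;\psi(t)+O(\varrho^{-2}). \tag{11}$$

Fix a small $c_0$ such that $d$ is smooth for $|d|\le4c_0R$. Applying the lemma to the wall potential gives
$$V-V_{\rm Pla}(d)=\begin{cases}\frac\pi2\varepsilon_w\sigma_w^6Hd^{-2}+O(R^{-1}d^{-3}+R^{-2}),&1\le d\le c_0R,\\[2pt] O(R^{-1}d^{-8}),&0<d\le1.\end{cases} \tag{12}$$
For the second line, rescale lengths by $d$ and treat the two powers separately.

**Lemma 4.4.** *For every fixed $D$, all minimizers satisfy $w^-(d)-\eta\le n\le w^+(d)+\eta$ on $\{d\le D\}$, where $\eta\to0$ as $\delta\to0$.*

*Proof.* Otherwise, center a sequence of counterexamples at the corresponding boundary points. By (12) and compactness, a subsequence converges to a half-space minimizer at saturation. This limit contradicts Proposition 4.1(a). ∎

## 5 Wetting Behavior on a Curved Substrate

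### 5.1 The Comparison Method

Let $n$ be an equilibrium state and $X$ a subset of the fluid region. For a function $b$ on $X$ define the residual
$$\mathcal R[b]=g(b)-J*(b1_X+n1_{X^c})+V-\mu ,$$
so that $\mathcal R[n]=0$.

**Lemma 5.1.** *Let $b_\tau$, $0\le\tau\le1$, be bounded away from zero and continuous in $\tau$ in the supremum norm.*

*(a) Suppose that $\inf_X\mathcal R[b_\tau]>0$ for each $\tau$, and that at every point $b_0\in I_l$ or $n\in I_g$. Then $n\le b_1$ on $X$.*

*(b) Suppose that $\sup_X\mathcal R[b_\tau]<0$ for each $\tau$, and that at every point $b_0\in I_g$ or $n\in I_l$. Then $n\ge b_1$ on $X$.*

*Proof.* (a) Suppose $M=\sup(n-b_0)>0$. Wherever $n>b_0$, both values lie in the same interval of (5). There $(\hat J+2c_*)(n-b_0)\le g(n)-g(b_0)\le\hat JM$, which is impossible. So $n\le b_0$.

If $n\le b_\tau$, then $g(b_\tau)-g(n)\ge\inf\mathcal R[b_\tau]>0$, and so $\inf(b_\tau-n)>0$. The set of such $\tau$ is therefore open and closed. Part (b) is symmetric. ∎

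**Lemma 5.2.** *Let $R<\infty$. For every $c_1>0$ and all small $\delta$, we have $n\in I_g$ on $\{d\ge c_1R\}$.*

*Proof.* We use the theorem of Gerhardt and Urbas [15, 16]. Starting from a smooth, strictly star-shaped surface with positive mean curvature, the outward flow $M_r$ with speed $1/H$ exists for all $r\ge0$. It stays star-shaped, and $e^{-r/2}M_r$ converges smoothly to a sphere.

Take $M_0=\partial K$. Choose $r_0>0$ so that $RM_r\subset\{d\le c_1R/2\}$ for $r\le r_0$. For $r\ge r_0$, let $t$ be the signed distance to $RM_r$ and $\varrho=Re^{r/2}$. Uniformly in $r$, this surface lies at distance at least $c\varrho$ from $W$. On $|t|\le c\varrho$, Lemma 4.3 applies and $\Delta t\ge c/\varrho$.

Put $\xi=c\tilde\gamma/\varrho$ and $B=q(t)+\xi\,(S1)(t)$. For $|t|\le c\varrho$, equation (11) and Lemmas 3.3 and 4.3 give
$$g(B)-J*B-\mu_{sat}=\xi+(\tilde\gamma\Delta t-\xi)\psi+O(\varrho^{-2})\ge\xi/2 .$$
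Around any other point, $B$ is constant up to $O(\varrho^{-2})$ on a ball of radius $c\varrho/2$, by Lemma 3.3(c). There the left side is $\xi+O(\varrho^{-2})\ge\xi/2$.

Let $X=\{d>0\}$ and $Z=N\zeta_2(d)$. For large $\Lambda$,
$$J*Z\le Z\int J(y)(1+|y|/\Lambda)^2dy\le(\hat J+c_*)Z .$$
Fix $N$ with $c_*Z\ge-V$. Where $t\le-t_0$ we have $B\in I_l$, so (5) gives $\mathcal R[B+Z]\ge\xi/2$. Where $t\ge-t_0$, the terms $Z$, $J*Z$ and $V$ are $O(\varrho^{-2})$, so $\mathcal R[B+Z]\ge\xi/4$.

For large $r$ we have $n\in I_g$ on $\{t\ge-t_0\}$, because $n$ is an equilibrium state. Lemma 5.1(a) lets us decrease $r$ to $r_0$. Then $n\le B+Z=n_g+o(1)$ on $\{d\ge c_1R\}$. ∎

**Existence.** The same proof applies to minimizers in large balls with zero density outside. Their limits lie in $I_g$ far from $W$, and (4) then gives $\limsup n\le n_g$. So equilibrium states exist. For the half-space with $\Delta\mu<0$, the construction in Proposition 4.1(a) provides one.

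### 5.2 Barriers for a Film of Prescribed Thickness

Fix $D\ge1$ with $|u^\pm|\le\beta/4$ for $z\ge D$. Let $X=\{d>D\}$, and let $\eta$ be as in Lemma 4.4. We consider thickness functions $h$ on $\partial W$, with $\lambda=\min h$, that satisfy
$$\lambda\ge M,\qquad h\le\min(C\lambda,\,c_0R/2),\qquad|\nabla^ih|\le C_i\min(\lambda,\delta^{-1/3})R^{-i}\quad(i\ge1). \tag{13}$$
Here $M$ is a large constant.

By the standard linearization of mean curvature, the surface $\{d=h(s)\}$ has mean curvature
$$H_h=H-(\Delta_s+\kappa_1^2+\kappa_2^2)h+O(\lambda^2R^{-3}). \tag{14}$$
For small $c_0$ we have $H_h\ge c/R$. With the moments of $w^+$ or $w^-$, define
$$\Pi(h)=\frac A{h^3}+\frac{2\pi\Gamma_0}{h^4}+\frac{6A\langle t^2\rangle+8\pi\Gamma_1}{h^5}+20\pi A(2\chi_l-\chi_g)\frac{\ln h}{h^6}-\frac{3AH}{4h^2},$$
$$\mathcal S^\pm[h]=\tilde\gamma H_h-\Delta\mu-\Pi(h),\qquad\nu=\lambda^{-3}+\delta,\qquad E=\nu^2+\eta\lambda^{-4}.$$

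**Proposition 5.3.** *There is a constant $C_1$ such that the following holds for large $M$ and small $\delta$. If $\pm\mathcal S^\pm[h]\ge C_1E$ on $\partial W$, then there is a function $b^\pm$, depending continuously on $h$, with $\inf_X(\pm\mathcal R[b^\pm])>0$ and*
$$b^\pm=q(d-h(s))+u^\pm(d)+O(\nu+\eta d^{-4})\quad\text{on }X. \tag{15}$$

*Proof.* We drop the superscripts on $w$, $u$ and $\mathcal S$.

**The construction.** Let $t$ be the signed distance to $\{d=h(s)\}$. For small $c_0$, Lemma 4.3 applies to both $t$ and $d$ on $\{0<d\le c_0R\}$, with $\varrho=R$. The gradient of $d-h(s)$ has length $1+O(|\nabla h|^2)=1+O(1/R)$. Hence, in this region,
$$d-h(s)=t\,(1+O(1/R)). \tag{16}$$

We correct the wall profile for curvature by setting
$$U(z,s)=u(z)+u_H(z,s),\qquad u_H=-\tfrac34\chi_lAH(s)\,[z]^{-2}1_{z>0}.$$
For $z\ge1$ the correction satisfies
$$g'(n_l)u_H-j*u_H=-\tfrac34AHz^{-2}+O(R^{-1}z^{-3}). \tag{17}$$

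Let $\vartheta$ be smooth, equal to $0$ below $1/4$ and to $1$ above $1/2$. Put $Y=\vartheta(z/\lambda)U$. For a constant $\xi$ with $|\xi|\le\nu$, define
$$F(t,s)=\Delta\mu+\xi+Y(h(s)+t,s)\big(g'(n_l)-g'(q(t))\big),\qquad\Phi(\cdot,s)=SF(\cdot,s),$$
$$b=q(t)-n_l+w(d)+u_H(d,s)+\Phi(t,s).$$

By (9) and $\lambda\le R$, we have $|Y|\le C\lambda^{-3}$ and $|\partial_zY|\le C\lambda^{-1}(\lambda+|z|)^{-3}$. Hence $F$ and $\Phi$ are $O(\nu)$, with Lipschitz constant $O(\nu/R)$ in $s$. Also $|Y(h+t,s)|\le C[t]^{-2}$, so Lemma 3.3(c) applies uniformly.

**The average of $F$.** We claim that
$$\langle F\rangle=\Delta\mu+\xi+\Pi(h)+O(\nu^2). \tag{18}$$
Since $g'(q)p=j*p$,
$$\langle F\rangle-\Delta\mu-\xi=\int p(t)\,\big(g'(n_l)Y-j*Y\big)(h+t)\,dt .$$
The range $|t|>h/4$ contributes $O(\lambda^{-6})$. For $z=h+t$ with $|t|\le h/4$, equations (8) and (17) give
$$g'(n_l)Y-j*Y=Az^{-3}-\tfrac34AHz^{-2}+j*(U-Y)+O(\nu^2).$$
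The function $U-Y$ is supported in $[0,\lambda/2]$. Expanding $j(z-y)$ to second order in $y$ and using (9),
$$j*(U-Y)=2\pi\big(\Gamma_0z^{-4}+4\Gamma_1z^{-5}+10\chi_lAz^{-6}\ln\lambda\big)+O(\nu^2).$$

Now expand in $t$, using $\langle t\rangle=0$, $p\le C[t]^{-4}$ and (6). Up to $O(\lambda^{-6})$, the term $Az^{-3}$ contributes
$$Ah^{-3}+6A\langle t^2\rangle h^{-5}+20\pi A(\chi_l-\chi_g)h^{-6}\ln h .$$
In all other terms, $z$ may be replaced by $h$ at a cost $O(\nu^2)$. This proves (18).

**The residual for $D<d\le c_0R$.** We collect four estimates.

First, $\Delta t=H_h(s)+O(|t|R^{-2})$ and $\psi\le C[t]^{-2}$. So (11) gives
$$g(q)-J*q(t)-\mu_{sat}=\tilde\gamma H_h\psi+O(R^{-2}).$$

Second, Lemma 4.3 and (9) give
$$J*w(d)=j*w+\tfrac\pi2n_lHd^{-2}+O(R^{-1}d^{-3}+R^{-2}).$$
Together with (12), this leaves the curvature term $\frac\pi2aHd^{-2}=\frac34AHd^{-2}$, which (17) cancels. Thus
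$$g(n_l+U)-J*(w(d)+u_H)+V-\mu_{sat}=O(R^{-1}d^{-3}+R^{-2}).$$

Third, freezing $s$ and applying Lemma 4.3 gives $J*\Phi=j*\Phi+O(\nu/R)$.

Fourth, Taylor's formula gives
$$g(b)=g(q)+g(n_l+U)-g(n_l)-U\big(g'(n_l)-g'(q)\big)+g'(q)\Phi+O\big(U^2|q-n_l|+|U\Phi|+\Phi^2\big).$$
For $d\le\lambda/2$ we have $|U|\le Cd^{-3}$ and $|q-n_l|\le C\lambda^{-3}$. For $d\ge\lambda/2$ we have $|U|\le C\lambda^{-3}$. So the remainder is $O(\nu d^{-3}+\nu^2)$. At the same cost we may replace $U(d,s)$ in the product term by $Y(d,s)$, and then by $Y(h+t,s)$ using (16).

We add the four estimates and use $\mathcal L\Phi=F-\langle F\rangle\psi$ and (18). The result is
$$g(b)-J*b+V-\mu=\xi+(\mathcal S[h]-\xi)\,\psi(t)+O(\nu d^{-3}+\nu^2). \tag{19}$$

**The residual for $d\ge c_0R$.** On a ball of radius $c_0R/4$ about such a point, $b=n_g+\chi_g(\Delta\mu+\xi)+O(R^{-2})$. So the left side of (19) equals $\xi+O(\nu^2)$.

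**The layer next to the wall.** The residual $\mathcal R[b]$ is the left side of (19) plus $J*((b-n)1_{X^c})$. On $X^c$ we have $b=w(d)+O(\nu)$, and $n=w=0$ in $W$. On $X$ we have $J*1_{X^c}\le Cd^{-3}$ and $J*1_{\{0<d\le D\}}\le Cd^{-4}$.

Take $\xi=\pm C_1E$. Then $\pm(\mathcal S-\xi)\psi\ge0$, and Lemma 4.4 gives
$$\pm\mathcal R[b]\ge C_1E-C(\nu^2+\nu d^{-3}+\eta d^{-4})\quad\text{on }X.$$

To absorb the last two terms, put
$$b^\pm=b\pm Z,\qquad Z=N\big(\nu\zeta_3(d)+\eta\zeta_4(d)\big).$$
If $N(\nu+\eta)\le1$, Lemmas 3.2(a) and 4.3 give
$$J*Z\le(\hat J+c_*)Z+C(\nu d^{-3}+\nu^2)\quad\text{on }X,$$
with $C$ independent of $N$. For $d\ge c_0R$ this holds simply because $J*Z=O(R^{-3})$.

Where $|t|\ge t_0$, the values $b$ and $b^\pm$ lie in the same interval of (5). There the correction gains $c_*Z$, which absorbs the terms in $d^{-3}$ and $d^{-4}$ for a fixed large $N$. Where $|t|\le t_0$, we have $d\ge\lambda/2$, so $Z$ and all errors are $O(E)$.

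Hence $\pm\mathcal R[b^\pm]\ge(C_1-C')E$, where $C'$ does not depend on $C_1$. Take $C_1=2C'$. Finally, take $M$ large and $\delta$ small, so that $|\xi|\le\nu$ and $N(\nu+\eta)$ is small. Formula (15) follows from the construction and (16). ∎

### 5.3 Asymptotic Behavior for Large Substrates

Let $\ell^\pm(s)$ be given by (2) and (3), with
$$\ell_0=\frac{\Gamma_0}{a},\qquad\ell_1=2\langle t^2\rangle+\frac{4\Gamma_1}{a}-2\ell_0^2,\qquad\ell_2=\frac{20\pi}{3}(2\chi_l-\chi_g), \tag{20}$$
where the moments are those of $w^\pm$. Note that $L$ is of order $\delta^{-1/3}$ and $\mathcal G=O(\delta^{1/3})$.

**Theorem 5.4.** *Let $T<T_c$, $\varepsilon_w>\max(\varepsilon_{w,w},\,n_l\sigma_w^{-6})$ and $\Delta\mu\le0$, and let $W$ be as in Section 3.1. The following holds as $\delta\to0$, uniformly over all equilibrium states and all points of the fluid.*

*(a) For every such $\varepsilon_w$,*
$$u^-(d)+q(d-L-\ell_0^-)-o(1)\ \le\ n\ \le\ u^+(d)+q(d-L-\ell_0^+)+o(1).$$

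*(b) If the wall is regular, and hence for almost every such $\varepsilon_w$,*
$$n(x)=w(d)-n_l+q\big(d-\ell(s)\big)+O(\delta^{2/3}).$$

*In particular, beyond a fixed distance from the wall, the level set $\{n=q(0)\}$ lies at $d=L(s)+O(1)$ in case (a), and at $d=\ell(s)+O(\delta^{2/3})$ in case (b).*

*Proof.* Write $\ell=L+\ell_0+r$, so that $r=O(\delta^{1/3})$. Using (14) and $2\pi\Gamma_0=3A\ell_0$, we find
$$\mathcal S[\ell]=\frac{3A}{L^4}\Big(r-\frac{\ell_1}L-\ell_2\frac{\ln L}{L^2}+\frac{HL^2}4\Big)-\tilde\gamma(\Delta_s+\kappa_1^2+\kappa_2^2)L+O(\delta^2).$$
By (2) and (3), this is $O(\delta^2)$. Put $\tau_*=C_2(\eta+\delta^{2/3})$ with a large constant $C_2$.

**Upper bound.** Take $h=\ell^++\tau$ with $\tau_*\le\tau\le c_0R/4$. These functions satisfy (13). Let $N'$ be a large constant, chosen before $C_2$.

- For $\tau\ge N'\delta^{-1/3}$, we have $\tilde\gamma H_h-\Delta\mu\ge c\delta$ and $|\Pi|\le C\lambda^{-3}$. Hence $\mathcal S^+\ge c\delta/2$.
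- For smaller $\tau$, we have $-\Pi'\ge c\delta^{4/3}$, while $H_h-H_{\ell^+}=O((1+\tau)\delta^2)$. Hence $\mathcal S^+\ge c\tau\delta^{4/3}-C\delta^2$.

In both cases $E\le C\delta^{4/3}(\eta+\delta^{2/3})$, so Proposition 5.3 applies.

At $\tau=c_0R/4$, the starting condition of Lemma 5.1(a) follows from Lemma 5.2. For the half-space it holds at large $\tau$, by the definition of an equilibrium state. Therefore $n\le b^+$ at $\tau=\tau_*$.

**Lower bound.** Take $h=\theta\ell^-$ with $M/\min\ell^-\le\theta\le1-\delta^{1/3}\tau_*$. These functions also satisfy (13). We have $\Pi(h)-\Pi(\ell^-)\ge c(1-\theta)\lambda^{-3}$ and $H_h-H_{\ell^-}=O((1-\theta)\delta^{5/3}+\delta^2)$. Thus
$$-\mathcal S^-\ge c(1-\theta)\lambda^{-3}-C\delta^2,\qquad E\le C\lambda^{-3}(\lambda^{-3}+\eta/\lambda).$$
So Proposition 5.3 applies whenever $1-\theta\ge C(\lambda^{-3}+\eta/\lambda)$. For $\theta\le1/2$ this holds because $M$ is large. For $\theta\ge1/2$ it holds because $C_2$ is large.

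At the smallest $\theta$, we have $b^-\in I_g$ except on a set where $D<d\le CM+t_0$. On that set $n\in I_l$ by Lemma 4.4. Lemma 5.1(b) now gives $n\ge b^-$ at the largest $\theta$.

Combining both bounds with (15), and with Lemma 4.4 for $d\le D$, we obtain
$$\pm\Big(n-u^\pm(d)-q(d-\ell^\pm\mp C\tau_*)\Big)\le C\big(\delta+\eta[d]^{-4}\big)\qquad(d>0). \tag{21}$$
Since $\eta\to0$, this proves (a).

**The rate for a regular wall.** It remains to show that $\eta$ can be taken to be $O(\delta)$. Put $v=n-w(d)$ and $L_0=\min L$. By (21), $v=o(1)$ for $d\le L_0/2$, and $v=O(\delta)$ for $L_0/4\le d\le L_0/2$.

For $0<d\le L_0/4$, write (4) as $n=G(y+J*v)$ with $y=J*w(d)-V+\mu$. Lemma 4.3 and (12) give $|y-g(w(d))|\le C\delta(1+d^{-8})$. For small $d$, both $y$ and $g(w(d))$ are below $-cd^{-9}$, so the exponential bounds on $G'$ and $G''$ absorb the factor $d^{-8}$. Since $J*v=o(1)$, it follows that
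$$|v|\le\Big(\frac1{g'(w(d))}+o(1)\Big)\,J*|v|+C\delta .$$

Let $\mathcal M$ be the supremum of $|v|/\Psi(d)$ over $0<d\le L_0/2$. For $d\le L_0/4$, Lemma 4.3 gives $J*|v|\le\mathcal M\,(j*\Psi+o(1))+C\delta$. Then (10) gives
$$|v|\le\mathcal M\,(\Psi-\tfrac12)+C\delta .$$
This also holds for $L_0/4\le d\le L_0/2$. Since $1\le\Psi\le C$, we conclude that $\mathcal M\le C\delta$.

Repeating the two bounds with $\eta=C\delta$ gives (21) with $\tau_*=O(\delta^{2/3})$, which is (b). The statement on level sets follows because $q'<0$. ∎

### 5.4 Comparison of Planar and Curved Substrates

For a regular spherical wall at saturation, Theorem 5.4 gives the maximal film thickness
$$\ell^*=L+\ell_0+\frac{\ell_1}{L}-\frac{L^2}{6R}+\ell_2\frac{\ln L}{L^2}+O(R^{-2/3}),\qquad L=\Big(\frac{\pi a\,\Delta n\,R}{3\gamma}\Big)^{1/3}. \tag{22}$$

**Corollary 5.5.** *Let the wall be regular and $s\in\partial W$. Let $n_{\rm Pla}$ be a planar equilibrium profile at the chemical potential $\mu-\tilde\gamma H(s)$. Then, at all fluid points whose nearest wall point is $s$,*
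$$n-n_{\rm Pla}(d)=-\mathcal G(s)\,q'(d-\ell(s))+O(\delta^{2/3}).$$
*For a sphere at saturation,*
$$\sup|n-n_{\rm Pla}|=\frac{L^2}{6R}\max|q'|+O(R^{-2/3}),$$
*which is exactly of order $R^{-1/3}$.*

*Proof.* The planar problem has the same $L$, a comparable $\delta$, and $\mathcal G=0$. Subtract the two instances of Theorem 5.4(b), and use $\mathcal G^2=O(\delta^{2/3})$. ∎

**Corollary 5.6.** *At saturation, the volume of the film is*
$$(A/\tilde\gamma)^{1/3}\int_{\partial W}H^{-1/3}\,dS+O(R^2).$$
*Among convex substrates of given volume in our class, the leading term, which is of order $R^{7/3}$, is smallest for the ball and only for the ball.*

*Proof.* The formula follows from Theorem 5.4(a). Hölder's inequality and Minkowski's inequality $|\partial W|^2\ge\frac32|W|\int H\,dS$ for convex bodies [17] give
$$\Big(\int H^{-1/3}dS\Big)^3\ge\frac{|\partial W|^4}{\int H\,dS}\ge\frac32\,|W|\,|\partial W|^2 ,$$
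with equality for balls. The isoperimetric inequality completes the proof. ∎

## 6 Conclusion

We have determined the equilibrium states of a mean-field Lennard-Jones fluid around large, completely wet substrates directly from the density functional. The results are the following.

1. The law (1), with $2/R$ replaced by the local mean curvature, gives the film thickness up to a bounded error. It holds on every smooth, strictly star-shaped substrate with $H>0$, and the surface tension in it is the exact one of the functional.
2. For almost every wall strength in the wetting regime, the thickness is given by (2), (3) and (20). Both the thickness and the full profile are determined up to $O(\delta^{2/3})$, uniformly through the crossover from the curvature-dominated to the planar regime.
3. The equivalence of curved and planar profiles observed in [1, 2] holds locally on all these substrates. Its leading error is a shift of the liquid–gas interface by $\mathcal G$.
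4. Among convex particles of equal volume, the sphere carries the least liquid to leading order.

Some questions remain open. The metastable and unstable branches at $\Delta\mu>0$ are not covered, and neither are substrates with edges or flat faces. The Tolman length is expected to enter at the order of our error term. Finally, the comparison arguments use the local form of the hard-sphere term, so fundamental measure theories would need a different method.
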